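\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\cG}{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[Cantor cubes in Boolean images]{On Cantor cubes in Boolean images of connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avil\'es and Plebanek proved that a Boolean image of a separably connected compactum is Corson compact or maps onto $2^{\omega_1}$. We give a short proof straight from the definition. It shows that, in the second case, $2^{\omega_1}$ even embeds into the image as a retract.
\end{abstract}

\maketitle

\section{Introduction}

A connected compactum has only trivial clopen sets, yet it may carry good approximations to the clopen sets of another space. Avil\'es and Plebanek \cite{AP} made this precise using \emph{pseudoclopens}, that is, pairs $(a^-,a^+)$ formed by a closed set $a^-$ and an open set $a^+\supset a^-$. We recall their basic notion \cite[Definitions 1.4 and 1.5]{AP}, writing its two conditions in contrapositive form. All compact spaces below are Hausdorff and nonempty.

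\begin{defn}\label{def}
A zero-dimensional compact space $L$ is a Boolean image of a compact space $K$ if one can find a point-separating family $\cG$ of clopen subsets of $L$, and distinct pseudoclopens $(a^-,a^+)$ in $K$ indexed by $a\in\cG$, so that for all disjoint finite $A,B\sub\cG$
\begin{align}
\bigcap_{a\in A}a^+\sm\bigcup_{b\in B}b^-\neq\emptyset
&\quad\Longrightarrow\quad \bigcap A\sm\bigcup B\neq\emptyset,\label{down}\\
\bigcap A\sm\bigcup B\neq\emptyset
&\quad\Longrightarrow\quad \bigcap_{a\in A}a^-\sm\bigcup_{b\in B}b^+\neq\emptyset.\label{up}
\end{align}
\end{defn}

As usual, the intersection of the empty family is the whole space. One calls $K$ \emph{separably connected} when each pair of its points lies in some separable connected subspace. \emph{Corson compacta} are the compact spaces that embed, for some set $\Gamma$, into the subspace $\Sigma(\mathbb R^\Gamma)$ of countably supported elements of $\mathbb R^\Gamma$.

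By a result of Brech and Koszmider \cite{BK}, in the formulation of \cite{AP}, a compact convex subset of $\mathbb R^\Gamma$ has no $\omega_1$-sequence of distinct pseudoclopens with $a_\alpha^+\sub a_\beta^-$ for $\alpha<\beta$. This was extended to the following dichotomy, see \cite[Theorem 1.7]{AP}.

\begin{thm}[Avil\'es and Plebanek]\label{AP}
Every Boolean image of a separably connected compact space is Corson compact or admits a continuous surjection onto $2^{\omega_1}$.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{AP}. With no additional work, the argument yields a stronger conclusion.

\begin{thm}\label{main}
Let $L$ be a Boolean image of a separably connected compact space $K$. Then $L$ is Corson compact or has a retract homeomorphic to $2^{\omega_1}$.
\end{thm}

For general compacta, containing $2^{\omega_1}$ is more than mapping onto it: the space $\beta\omega$ maps onto $2^{\omega_1}$ but has no nontrivial convergent sequence.

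The proof in \cite{AP}, which is the only earlier one known to us, rests on a decomposition theorem \cite[Theorem 4.1]{AP}. For each pair of points of $L$, the family $\cG$ is cut into countably many pieces, and a case analysis shows that all suitable partitions of each piece determine nonempty intersections. An uncountable independent family is then found inside one of the pieces.

We split the argument in $K$ instead of $L$, by asking whether a single point of $K$ belongs to uncountably many of the sets $a^+\sm a^-$. If it does, this point by itself exhibits a cube inside $L$, and connectedness plays no role. If there is no such point, $L$ lies in a $\Sigma$-product, and condition \eqref{down} plays no role. Thus connectedness and \eqref{down} never have to be combined, and the decomposition theorem, with its partitions and cases, is no longer needed. Three ingredients are kept from \cite{AP}: lifting points of $L$ to $K$ by compactness, testing the open sets $a^+\sm a^-$ on a countable dense subset of a connected set, and the final translation into a $\Sigma$-product.

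Section~\ref{basic} restates \eqref{down} and \eqref{up} in terms of points, and Section~\ref{sepcon} contains the proof of Theorem~\ref{main}, which quotes no result of \cite{AP}. In Section~\ref{path}, which is not needed for that proof, we add an example answering both parts of \cite[Problem 2.5]{AP} in the negative. Boolean images are also the subject of the thesis of Al Safe \cite{AS}; we have seen only its abstract, so we make no claim of priority for the example.

\section{Two basic facts}\label{basic}

Let $K$, $L$ and $\cG$ be as in Definition~\ref{def}. Since $\cG$ separates points, we may regard $L$ as a closed subset of $2^{\cG}$, with $x_a=1$ if and only if $x\in a$. For $p\in K$ define $r(p)\in 2^{\cG}$ and $N(p)\sub\cG$ by
$$r(p)_a=1\iff p\in a^-,\qquad N(p)=\{a\in\cG: p\in a^+\sm a^-\}.$$
One may think of $N(p)$ as the set of coordinates that $p$ leaves undecided.

\begin{lem}\label{points}
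\mbox{}
\begin{enumerate}[(i)]
\item If $p\in K$ and $x\in 2^{\cG}$ agrees with $r(p)$ outside $N(p)$, then $x\in L$.
\item Every $x\in L$ equals $r(p)$ for some $p\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $p\in a^+$ whenever $x_a=1$, and $p\notin b^-$ whenever $x_b=0$. By \eqref{down}, every basic neighbourhood of $x$ meets the closed set $L$.

(ii) By \eqref{up}, the closed sets $a^-$ with $x_a=1$, together with the closed sets $K\sm b^+$ with $x_b=0$, have the finite intersection property. As $K$ is compact, they have a common point $p$, and $r(p)=x$.
\end{proof}

\section{Boolean images of separably connected compacta}\label{sepcon}

\begin{proof}[Proof of Theorems \ref{AP} and \ref{main}]
Suppose first that some $N(p)$ contains a set $N$ of size $\omega_1$. By Lemma~\ref{points}(i), $L$ contains the cube
$$Q=\{x\in 2^{\cG}: x_a=r(p)_a \mbox{ for all } a\notin N\}\cong 2^{\omega_1}.$$
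Replacing the coordinates outside $N$ by those of $r(p)$ is a continuous retraction of $L$ onto $Q$.

Suppose now that every $N(p)$ is countable. Given $p,q\in K$, take a connected set $S\sub K$ containing both points and having a countable dense subset $D$. If $a$ is outside the countable set $\bigcup_{d\in D}N(d)$, then the open set $a^+\sm a^-$ misses $D$, so it misses $S$. Hence $a^-\cap S=a^+\cap S$ is clopen in the connected set $S$, and $r(p)_a=r(q)_a$. By Lemma~\ref{points}(ii), any two points of $L$ therefore differ in only countably many coordinates. So, for a fixed $x\in L$, the translation $y\mapsto y-x$ embeds $L$ into $\Sigma(\mathbb R^{\cG})$.
\end{proof}

Since the cube has been found inside $L$, the Corson property can be recognized by forbidden subspaces.

\begin{cor}\label{forbidden}
For a Boolean image $L$ of a separably connected compact space the following are equivalent:
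\begin{enumerate}[(i)]
\item $L$ is Corson compact;
\item $L$ contains no copy of the ordinal interval $[0,\omega_1]$;
\item $L$ contains no copy of $2^{\omega_1}$.
\end{enumerate}
\end{cor}

\begin{proof}
Corson compacta have countable tightness (see \cite{Ka}) and $[0,\omega_1]$ does not, which gives (i)$\to$(ii). The map $\alpha\mapsto 1_{[0,\alpha)}$ embeds $[0,\omega_1]$ into $2^{\omega_1}$, which gives (ii)$\to$(iii). Finally, (iii)$\to$(i) follows from Theorem~\ref{main}.
\end{proof}

\section{Boolean images of path-connected compacta}\label{path}

Once a large cube is present, the rest of a Boolean image may be arbitrary. The pseudoclopens used below are modelled on those chosen for adequate families in \cite[Section 4]{AP}.

\begin{prop}\label{sum}
For every nonempty closed $M\sub 2^\Gamma$, the space
$$L=\big(2^\Gamma\times\{0\}\big)\cup\big(M\times\{1\}\big)$$
is a Boolean image of the path-connected compact space
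$$K=\big([0,1]^\Gamma\times\{0\}\big)\cup\big(M\times[0,1]\big).$$
\end{prop}

\begin{proof}
The space $K$ is compact, and each of its points is joined by a segment in $K$ to the convex set $[0,1]^\Gamma\times\{0\}$. Denote the last coordinate by $*$, and for $\delta\in\Gamma\cup\{*\}$ put
$$a_\delta=\{x\in L:x_\delta=1\},\quad a_\delta^-=\{p\in K:p_\delta=1\},\quad a_\delta^+=\{p\in K:p_\delta>0\}.$$
The clopen sets $a_\delta$ are distinct and separate the points of $L$. Since $L\sub K$ and $a_\delta^-\cap L=a_\delta^+\cap L=a_\delta$, the pseudoclopens are distinct and \eqref{up} holds.

To check \eqref{down}, take a point $p$ of the set on its left-hand side. Round each coordinate $p_\delta\in(0,1)$ to $1$ if $a_\delta\in A$, and to $0$ otherwise. The resulting point $x$ lies in $2^\Gamma\times\{0\}$ if $p_*=0$, and in $M\times\{0,1\}$ if $p_*>0$. In both cases $x\in L$, and by construction $x\in\bigcap A\sm\bigcup B$.
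\end{proof}

\begin{cor}
There is a path-connected compact space $K$ such that $[0,\omega_1]$ is not a Boolean image of $K$, although
\begin{enumerate}[(i)]
\item $[0,\omega_1]$ is a continuous image of every zero-dimensional compact space that maps continuously onto $K$;
\item $[0,\omega_1]$ is a continuous image of a Boolean image of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $M\sub 2^{\omega_1}$ be a copy of $[0,\omega_1]$, and take $K$ and $L$ from Proposition~\ref{sum}. Being scattered, $M$ contains no copy of $2^{\omega_1}$, so by Corollary~\ref{forbidden} it is not a Boolean image of $K$. On the other hand, $L$ retracts onto its clopen subset $M\times\{1\}$, which gives (ii). By \cite[Proposition 2.1]{AP}, each zero-dimensional compact space that maps continuously onto $K$ also maps continuously onto every Boolean image of $K$. Hence (i) follows from (ii).
\end{proof}

\end{document}
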